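# Imperfect synchronization of spatio-temporal chaos: exact scaling laws for a surface between two walls

Claude

*Autonomous unpublished manuscript*

**Abstract.** The error between two coupled, nonidentical, spatially extended chaotic systems has been modeled as a Kardar-Parisi-Zhang surface confined by two walls. We prove scaling laws for this model in one dimension, for a constant or fluctuating mismatch of size $\Delta$. When the coupling $\gamma$ exceeds its threshold $\gamma_c$, the $q$th moment of the error scales as $\Delta^{\min(q,\kappa)+o(1)}$, with $\kappa=\sqrt{24(\gamma-\gamma_c)}$ in natural units. At threshold the error lies between two powers of $1/\ln(1/\Delta)$, which excludes the conjectured law $\Delta^{1/4}$. Near threshold, on both sides, the squared width of the surface is of order $\min\{\ln^2\Delta,\,|\gamma-\gamma_c|^{-1}\}$.

*Keywords:* synchronization error, parameter mismatch, multiplicative noise, KPZ equation

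> A model coupled to a chaotic system tracks it only approximately, because the model is never exact. How much does the tracking improve when the model is made ten times more accurate? At strong coupling the error drops by the same factor. Closer to the synchronization threshold, rare bursts dominate the error and the gain is much smaller. Within the stochastic field theory of synchronization, this paper computes the gain and finds the coupling at which proportionality is lost. It also determines over how many orders of magnitude the error varies across space.

## I. Introduction

The logarithm of a small perturbation of an extended chaotic system roughens like a Kardar-Parisi-Zhang (KPZ) surface [1]. Ahlers and Pikovsky [2] accordingly described the synchronization error of identical systems as a KPZ surface below a wall that represents nonlinear saturation. Pazó, López, Gallego and Rodríguez [3] argued that model imperfections add a lower wall. Their simulations show that the surface width peaks at intermediate coupling. By dropping the saturation term, they also obtained an error proportional to the mismatch at strong coupling. Their picture is qualitative: it gives neither the range of this proportionality nor the size of the peak. They identify a fluctuating mismatch and the zeros of the error as obstacles to an exact correspondence with a bounded KPZ equation.

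The closest quantitative results concern multiplicative noise in an external field. Grinstein, Muñoz and Tu [4] predicted an interval of infinite susceptibility. Their simulations [5] found a continuously varying response exponent, for which they had no formula. At threshold, Ginelli, Cencini and Torcini [6] conjectured from numerical data that the error scales as $\Delta^{d/4}$ in dimension $d$. For a single wall, the scaling arguments of Refs. [5,7] suggest a squared width of order $|\gamma-\gamma_c|^{-1}$.

Without spatial extension, power-law tails and moment exponents of the form $\min(q,\kappa)$ are well known [8,9]. For a hard lower wall, the idea of reading the tail from the moment growth of the free surface appears in Bundschuh's work on sequence alignment [10]. Stationary states of the undamped linear equation with both additive and multiplicative noise were studied in Ref. [11].

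Here we treat the nonlinear equation with both walls, including the case in which the mismatch fluctuates and the error changes sign. We obtain the exact response exponents above threshold (Theorem 1), show that the response at threshold is logarithmic (Theorem 2), and determine the peak of the width up to constant factors (Theorem 3).

Section II defines the model, and Sec. III collects the facts about the free surface that we need. Section IV contains the estimates for the two walls. The size of the error is treated in Sec. V and the width in Sec. VI. Section VII discusses consequences and limitations.

## II. Model

### A. Field equation

The synchronization error $w(x,t)$, $x\in\mathbb R$, obeys

$$
\partial_t w=\tfrac12\partial_{xx}w+(\xi-\gamma)w-f(w)+\Delta\,\zeta,\qquad f(w)=|w|^pw, \tag{1}
$$

where $p\ge1$ and $\xi$ is a standard space-time white noise in the Itô sense. This is the equation of Ref. [3], up to a choice of units and of the origin of $\gamma$. We write the saturation as an odd function so that it confines errors of both signs. Two types of mismatch are considered:

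- *Constant mismatch:* $\zeta=1$, with $w\ge0$.
- *Fluctuating mismatch:* $\zeta=a+\eta$, where $a\in\mathbb R$ and $\eta$ is a white noise independent of $\xi$. The error then changes sign.

All three theorems hold for both types. We put

$$
\gamma_c=-\tfrac1{24},\qquad \epsilon=\gamma-\gamma_c,\qquad \Lambda=\ln(1/\Delta)\ge1,\qquad \mathcal L=\tfrac12\partial_{xx}+\xi+\tfrac1{24},
$$

so that the linear part of Eq. (1) is $(\mathcal L-\epsilon)w$. Solutions are understood in the mild sense. The Cauchy problem has a unique strong solution, obtained in the usual way from Lipschitz truncations of the increasing function $f$ and the comparison principle [12].

### B. Observables

A *steady state* is a continuous adapted solution on $\mathbb R^2$ that has finite moments of all orders and is stationary in space and time, jointly with the noises. We show in Sec. IV that an ergodic steady state always exists. Our results apply to every steady state. The observables are

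$$
m_q=\mathbb E|w(0,0)|^q,\qquad h=\ln|w(0,0)|,\qquad W^2=\operatorname{Var}h .
$$

In a spatially ergodic state, $m_1$ and $W^2$ are the infinite-volume versions of the two statistics measured in Ref. [3].

We write $\|\cdot\|_k$ for the $L^k(\mathbb P)$ norm, $k\ge1$, and $x_\pm=\max(\pm x,0)$. Constants $c,C>0$ may depend on $p$, on $a$, on an upper bound for $|\epsilon|$, and on auxiliary exponents such as $k$ and $\delta$. They do not depend on $\Delta$, on the time horizon, or on the steady state.

## III. Short overview of the free surface

Let $G(x,t|y,s)$ be the Green function of $\partial_tu=\mathcal Lu$, and set

$$
Y_r=\int G(0,0|y,-r)\,dy,\qquad \mu_r(dy)=Y_r^{-1}G(0,0|y,-r)\,dy,
$$

with $Y_0=1$ and $\mu_0=\delta_0$. Thus $\ln Y_r$ is the height of an initially flat KPZ surface after time $r$, with the asymptotic velocity removed. We use three groups of known results.

**(i) Structure and regularity** [12–14]. The function $G$ is positive and continuous, satisfies the Chapman-Kolmogorov identity, and depends only on $\xi$ between times $s$ and $t$. Its law is invariant under translations and time reversal. The ratio of $G$ to the heat kernel is stationary in each space variable.

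Normalized products of $G$ define probability measures on continuous paths, the directed polymers. We denote by $\mathsf P_r$ and $\mathsf E_r$ the law and expectation of the polymer $(X_u)_{0\le u\le r}$ that runs backward from the origin with a free endpoint. It visits $X_u$ at time $-u$, and $X_r$ has law $\mu_r$.

On compact subsets of $\{t>s\}$, the suprema of $G$ and $1/G$ have all moments. The standard moment and Kolmogorov estimates give

$$
\Big\|\sup_{0\le x\le1,\ 1\le t\le2}G(x,t|y,0)\Big\|_k\le Ce^{-cy^2}. \tag{2}
$$

They also bound the moments of local suprema of linear solutions in terms of sufficiently high moments of the source.

**(ii) Typical fluctuations** [15]. For large $s$, uniformly in $t\ge1$, both tails of $t^{-1/3}\ln Y_t$ and of $t^{-1/3}\ln G(0,t|0,0)$ are at most $e^{-cs^{3/2}}$. The upper tails are at least $e^{-Cs^{3/2}}$. Hence, for $Z=Y_t$ or $Z=G(x,t|y,0)$ with $|x-y|\le1$, and for each fixed $\rho$,

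$$
\|\ln Z\|_k\le Ct^{1/3},\qquad \mathbb P(\ln Z\ge\rho t^{1/3})\ge c(\rho)>0\qquad(t\ge1). \tag{3}
$$

For $t\le1$ we also have $\|\ln Y_t\|_k\le C$, because $e^{-t/24}Y_t$ is a martingale.

**(iii) Large deviations** (Ghosal and Lin [16], building on Das and Tsai [17]). For all $q,s>0$,

$$
\lim_{t\to\infty}\frac{\ln\mathbb EY_t^q}{t}=\frac{q^3}{24},\qquad
\lim_{t\to\infty}\frac{\ln\mathbb P(\ln Y_t\ge st)}{t}=-\frac{4\sqrt2}{3}s^{3/2}. \tag{4}
$$

Let $\mathcal G_r$ be generated by $\xi$ on $[-r,0]$. For a stationary adapted field $H\ge0$, write $\mu_r(H)=\int H(y,-r)\mu_r(dy)$. Since $H(\cdot,-r)$ is independent of $\mathcal G_r$, Jensen's inequality gives

$$
\mathbb E[\mu_r(H)^k\mid\mathcal G_r]\le\mathbb EH^k, \tag{5}
$$

with equality for $k=1$.

The next lemma collects consequences of these facts. Part (b) uses Ottaviani's maximal argument, and part (d) uses the familiar shear argument for polymers (see, e.g., Ref. [18]).

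**Lemma 1.** *For integers $T\ge1$ and real $r,s\ge0$:*

*(a) $\mathbb E[(\ln Y_{r+s}-\ln Y_r)_-\mid\mathcal G_r]\le C(1+s)^{1/3}$.*

*(b) $\|\max_{0\le n\le T}\ln Y_n\|_k\le CT^{1/3}$.*

*(c) $\mathbb P(\ln Y_T\le-c_0T^{1/3})\ge c_0$ for some $c_0>0$.*

*(d) $\mathbb E\,\mathsf P_r(|X_u|\ge\rho T^{2/3})\le C\rho^{-k}$ for $0\le u\le r\le T+1$ and $\rho\ge1$.*

*Proof.* (a) We have $Y_{r+s}=Y_r\int Y_s^{(y)}\mu_r(dy)$, where each $Y_s^{(y)}$ is distributed as $Y_s$ and is independent of $\mathcal G_r$. Therefore $\ln Y_{r+s}-\ln Y_r\ge\int\ln Y_s^{(y)}\mu_r(dy)$, and Eq. (3) applies.

(b) Condition on the first $n$ with $\ln Y_n>x$. By (a), $\ln Y_T>x-CT^{1/3}$ with conditional probability at least $1/2$. Thus $\mathbb P(\max_n\ln Y_n>x)\le2\mathbb P(\ln Y_T>x-CT^{1/3})$, and we use Eq. (3).

(c) The inequality in the proof of (a) shows that $\mathbb E\ln Y_T$ is superadditive. It is sublinear by Eq. (3), so it is nonpositive. Hence $\mathbb E(\ln Y_T)_-\ge\mathbb E(\ln Y_T)_+\ge cT^{1/3}$. Now apply the Paley-Zygmund inequality.

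(d) We have $Y_r\mathsf E_re^{\theta X_u}=\int g_u(y)e^{\theta y}Z(y)\,dy$, where $g_u$ is the heat kernel and $Z$ is a product of two independent stationary processes. Completing the square shows that this variable has the law of $e^{\theta^2u/2}Y_r$. Taking $\theta=\pm T^{-1/3}$, we find that $L=\ln\mathsf E_r\exp(T^{-1/3}|X_u|)$ satisfies $\|L\|_k\le CT^{1/3}$. Since $\mathsf P_r(|X_u|\ge\rho T^{2/3})\le e^{L-\rho T^{1/3}}$, its mean is at most $\mathbb P(L>\rho T^{1/3}/2)+e^{-\rho/2}\le C\rho^{-k}$. ∎

We also need the Feynman-Kac formula. Let $K=e^{-\epsilon(t-s)}G$. For a locally bounded potential $V$ that is bounded below, let $K^V$ be $K$ times the point-to-point polymer average of $e^{-\int V}$, with the integral taken along the path. Denote the action of a kernel on a space-time source by $*$. The Markov property of the polymer gives

$$
K=K^V+K^V*(VK)=K^V+K*(VK^V). \tag{6}
$$

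Suppose that $\partial_tu=(\mathcal L-\epsilon-V)u+F$ with initial value $u_0$. Duhamel's formula reads $u=Ku_0+K*(F-Vu)$, and Eq. (6) turns it into

$$
u=K^Vu_0+K^V*F. \tag{7}
$$

This step is pathwise, so $V$ may depend on $u$. Note that $0\le K^V\le K$ when $V\ge0$.

## IV. The two walls

### A. Upper wall

**Lemma 2.** *Fix $k\ge1$, and let $w^*$ be the supremum of $|w|$ over a unit space-time square. Then*

$$
\|w\|_k\le C,\qquad \|w^*\|_k\le C(\|w\|_k+\Delta). \tag{8}
$$

*For every integer $T\ge1$,*

$$
|w(0,0)|\le e^{-\epsilon T}Y_TR'_T+\Delta Q_T,\qquad Q_T=\sum_{n=0}^{T-1}e^{-\epsilon n}Y_nR_n, \tag{9}
$$

*where $R_n,R'_n\ge0$ have $k$th moments at most $C$ conditionally on $\mathcal G_n$.*

*Proof.* Let $\omega$ be the stationary solution of $\partial_t\omega=(\mathcal L-\lambda)\omega+\zeta$. For a large enough constant $\lambda$, Picard iteration constructs $\omega$ with any prescribed finite number of moments. We also take $\lambda$ so large that $\|Y_r\|_k\le Ce^{\lambda r/2}$. The field $z=w-\Delta\omega$ satisfies

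$$
\partial_tz=(\mathcal L-\epsilon-V)z+F,\qquad
V=\frac{f(w)-f(\Delta\omega)}{z}\ge2^{-p}|z|^p, \tag{10}
$$

where $F=(\lambda-\epsilon)\Delta\omega-f(\Delta\omega)$. All the norms of $F$ that we need are at most $C\Delta$.

Rewrite Eq. (10) with damping $\max(\lambda,\epsilon+V)$ and source $F+(\lambda-\epsilon-V)_+z$. By the lower bound on $V$, the added source is bounded by a constant $C_0$. Sending the initial time in Eq. (7) to $-\infty$ gives

$$
|z|\le\bar z:=\big(e^{-\lambda(t-s)}G\big)*(C_0+|F|).
$$

By Eq. (5), $\|\bar z\|_k\le C\int_0^\infty e^{-\lambda r}\|Y_r\|_k\,dr\le C$. This proves the first bound in Eq. (8).

Next, Eq. (7) gives $|z|\le K|z_0|+K*|F|$ from any initial time. Start one time unit before the square. By Eq. (2), independence and Minkowski's inequality, the supremum of the first term has norm at most $C\|z\|_k$. The suprema of the second term and of $\Delta|\omega|$ have norms at most $C\Delta$. This proves the second bound.

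Finally, start at time $-T$ and split the source into unit time intervals. Put

$$
H(x,t)=\Delta^{-1}\int_{t-1}^t\!\int K(x,t|y,s)|F(y,s)|\,dy\,ds .
$$

Then Eq. (9) holds with $R'_T=\mu_T(|z|)$, $R_0=H(0,0)+|\omega(0,0)|$ and $R_n=\mu_n(H)$ for $n\ge1$. The conditional bounds follow from Eq. (5). ∎

The proof also constructs a steady state. Start Eq. (1) at time $-r$ from $\Delta\omega+\bar z$. The solution keeps $|z|\le\bar z$, so by comparison it decreases with $r$. Its limit solves Eq. (1) and is a translation-covariant function of the noises, hence stationary and ergodic. It is nonnegative for constant mismatch. Repeating the first estimate with larger $\lambda$ gives all its moments.

For $\epsilon>0$, Eq. (7) bounds the difference of two solutions at the origin by $e^{-\epsilon r}Y_r$ times the $\mu_r$-average of their initial absolute difference. This tends to zero in probability. The steady state is then unique and attracting, which is generalized synchronization in this model.

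Two consequences will be used repeatedly. Hölder's inequality and Eq. (8) give

$$
m_{q'}\le Cm_q^{1-\delta}\qquad(q'\ge q>0,\ \ 0<\delta<1). \tag{11}
$$

Lemma 1(b) and $\mathbb E\sum_{n<T}R_n\le CT$ give

$$
\|\ln(1+Q_T)\|_k\le C(T^{1/3}+|\epsilon|T). \tag{12}
$$

### B. Lower wall

Lower bounds are harder, because contributions of opposite signs may cancel. We compare ordered replicas of the error that have comparable laws. If their difference is large, at least one of them is large. Noise perturbations of this kind underlie Wegner's estimate and Chatterjee's method for fluctuation lower bounds [19].

Put $\varphi(y,t)=(1+|y|)^{-1}(1+|t|)^{-2}$.

**Lemma 3.** *For any $\tau>0$ there are fields $w_\sigma$ on $\mathbb R\times[-\tau,0]$, increasing in $\sigma\in[0,1]$, with the following properties. The constants do not depend on $\tau$.*

*(a) If $\Phi\ge0$ is an increasing functional of $|w|$, then $\mathbb E\Phi(w_\sigma)\le C\|\Phi(w)\|_{1+\delta}$ for any $\delta>0$. If it is decreasing, then $\mathbb E\Phi(w)\le C\|\Phi(w_\sigma)\|_2$.*

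*(b) For $\sigma'<\sigma$ there are fields $U,V\ge0$ with $V\le CU^p$ and $U\le2(|w_0|+|w_1|)$ such that*

$$
(w_\sigma-w_{\sigma'})(0,0)\ge c(\sigma-\sigma')\mathcal D,\qquad
\mathcal D=\int_{-\tau}^0\!\int\Psi\,\varphi\,(\Delta+U)\,dy\,dt, \tag{13}
$$

*where $\Psi(y,t)=K^V(0,0|y,t)$. For $(\sigma',\sigma)=(0,1)$ we also have $U\ge|w|$.*

*Proof.* For constant mismatch take $w_\sigma=\sigma w$, $U=w$ and $V=w^p$. Part (a) is immediate. Equation (7) gives $w(0,0)\ge\Delta\iint\Psi$, and also $w(0,0)\ge\int\Psi(y,t)w(y,t)\,dy$ for each $t<0$. Since $\varphi\le1$ and $\int_{-\infty}^0\sup_y\varphi\,dt=1$, we obtain $\mathcal D\le2w(0,0)$.

For fluctuating mismatch, let $w_\sigma$ start from $w(\cdot,-\tau)$ and solve Eq. (1) with the additional drift $\sigma\varphi(\Delta+|w_\sigma|)$. Thus $w_0=w$. Adding this drift amounts to the adapted shifts

$$
\eta\to\eta+\sigma\varphi,\qquad \xi\to\xi+\sigma\varphi\operatorname{sgn}w_\sigma .
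$$

Their $L^2$ norms are bounded by an absolute constant. By Girsanov's theorem, $w_\sigma$ has the law of $w$ under an equivalent measure whose density has bounded moments of every positive and negative order. Hölder's inequality gives (a).

Set $d=w_\sigma-w_{\sigma'}$, $U=|w_\sigma|+|w_{\sigma'}|$ and $V=[f(w_\sigma)-f(w_{\sigma'})]/d$. Then $0\le V\le(1+p)U^p$, and

$$
\partial_td=(\mathcal L-\epsilon-V+\vartheta\varphi)d+(\sigma-\sigma')\varphi\,(\Delta+U/2).
$$

Here $\vartheta d=\frac12(\sigma+\sigma')(|w_\sigma|-|w_{\sigma'}|)$, so $|\vartheta|\le1$. The integral of $\varphi$ along any path is at most one. Equation (7) therefore gives $d\ge0$ and Eq. (13) with $c=1/(2e)$. The bound on $U$ follows from $w_0\le w_{\sigma'}\le w_\sigma\le w_1$. ∎

The next lemma transfers upward fluctuations of the free surface to the nonlinear error.

**Lemma 4.** *For integers $T\ge1$, real $S$, $b\ge1$, $k\ge1$ and $0<\delta<1$,*

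$$
\begin{aligned}
\mathbb P(\ln Y_T\ge\epsilon T+S)\le{}& C\,\mathbb P(h\ge S-\Lambda-2b-C_1)^{1-\delta}+CT^{3k}e^{-kb}\\
&+Cb^{-k}T^{k+2/3}\big(m_{pk}^{1-\delta}+\Delta^{pk}\big).
\end{aligned} \tag{14}
$$

*Proof.* Use Lemma 3 with $\tau=T+1$ and $(\sigma',\sigma)=(0,1)$. Keep only the source $\Delta\varphi$ in the earliest unit of time. At the origin,

$$
\max(|w_0|,|w_1|)\ge c\Delta\int_T^{T+1}e^{-\epsilon r}Y_r\,
\mathsf E_r\Big[\varphi(X_r,-r)\,e^{-\int_0^rV(X_u,-u)du}\Big]dr .
$$

By Jensen's inequality, the logarithm of the right side is at least $\ln Y_T-\epsilon T-\Lambda-C-D-D'-J$, where

$$
D=\int_T^{T+1}(\ln Y_r-\ln Y_T)_-\,dr,\qquad
D'=-\int_T^{T+1}\mathsf E_r\ln\varphi(X_r,-r)\,dr,
$$

$$
J=\int_T^{T+1}\!\int_0^r\mathsf E_rV(X_u,-u)\,du\,dr .
$$

By Lemma 1(a), $D\le C$ with probability at least $1/2$ given $\mathcal G_T$. By Lemma 3(a), the left side of Eq. (14) is therefore at most the first term on the right plus $2\mathbb P(D'>b)+2\mathbb P(J>b)$.

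Jensen's inequality and Lemma 1(d) give $\mathbb Ee^{kD'}\le CT^{3k}$, which accounts for the second term.

To bound $J$, fix $u$ and $r$. Let $V_j=\sup_{[j,j+1]}V(\cdot,-u)$ and $\pi_j=\mathsf P_r(j\le X_u<j+1)$. Since $\pi_j\le1$, Hölder's inequality gives

$$
\mathbb E\,\mathsf E_rV(X_u,-u)^k\le\sum_{j\in\mathbb Z}\|V_j^k\|_{1+\delta'}\,(\mathbb E\pi_j)^{\delta'/(1+\delta')}.
$$

For small $\delta'$, Lemma 3(a) and Eqs. (8) and (11) bound the first factor by $C(m_{pk}^{1-\delta}+\Delta^{pk})$. By Lemma 1(d) with a large exponent, the second factors sum to at most $CT^{2/3}$. Hence $\mathbb EJ^k\le CT^{k+2/3}(m_{pk}^{1-\delta}+\Delta^{pk})$. Markov's inequality completes the proof. ∎

## V. Analytical Results: Size of the error

### A. Above threshold

**Theorem 1.** *Fix $\gamma>\gamma_c$ and put $\kappa=\sqrt{24(\gamma-\gamma_c)}$. As $\Delta\to0$,*

$$
\mathbb P\big(|w(0,0)|\ge\Delta^{1-\alpha}\big)=\Delta^{\kappa\alpha+o(1)}\qquad(0<\alpha<1), \tag{15}
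$$

$$
m_q=\Delta^{\min(q,\kappa)+o(1)}\qquad(q>0). \tag{16}
$$

*For $q<\kappa$ one has, more precisely, $c\Delta^q\le m_q\le C\Delta^q$, with constants depending on $\gamma$ and $q$.*

*Proof.* Letting $T\to\infty$ in Eq. (9) gives $|w(0,0)|\le\Delta Q_\infty$. By Eq. (4), the $q$th moment of the $n$th term of $Q_\infty$ is at most

$$
C\exp\{-nq\,(\epsilon-q^2/24+o(1))\}.
$$

This decays geometrically if $q<\kappa$. Minkowski's inequality, or subadditivity of $x^q$ when $q<1$, then gives $m_q\le C\Delta^q$. Letting $q\uparrow\kappa$ in Markov's inequality and in Eq. (11) gives the upper bounds in Eqs. (15) and (16).

For the lower bounds, first take $T=k=1$ and $S=-\epsilon$ in Eq. (14). The left side is a positive constant, while the last two terms are small if $b$ is a large constant. Thus $\mathbb P(h\ge-\Lambda-C)\ge c$, and $m_q\ge c\Delta^q$ for every $q$.

Next fix $\delta$ with $\alpha+4\delta<1$, fix $k>\max(1,\kappa/\delta)$, and choose

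$$
S=(\alpha+3\delta)\Lambda,\qquad b=\delta\Lambda,\qquad T=\lceil S/(2\epsilon)\rceil .
$$

By Eq. (4), the left side of Eq. (14) is at least

$$
\mathbb P(\ln Y_T\ge3\epsilon T)
=\exp\Big\{-\frac{4\sqrt2}{3}\frac{(3\epsilon)^{3/2}}{2\epsilon}S\,(1+o(1))\Big\}
=\Delta^{\kappa(\alpha+3\delta)+o(1)} .
$$

By the upper bound already proved, the last two terms of Eq. (14) are at most $\Delta^{\kappa(1-\delta)+o(1)}$. They are therefore negligible. For small $\Delta$ we conclude that

$$
\mathbb P\big(h\ge-(1-\alpha)\Lambda\big)^{1-\delta}\ge\Delta^{\kappa(\alpha+3\delta)+o(1)} .
$$

Letting $\delta\downarrow0$ proves Eq. (15). It follows that $m_q\ge\Delta^{q(1-\alpha)+\kappa\alpha+o(1)}$, and letting $\alpha\uparrow1$ completes the proof of Eq. (16). ∎

The mean error is thus proportional to the mismatch for $\gamma>0$. For $-1/24<\gamma<0$ it scales as $\Delta^{\sqrt{1+24\gamma}+o(1)}$. This determines, throughout the synchronized side, the response exponent measured in Ref. [5].

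As a check, averaging Eq. (1) for constant mismatch gives $\gamma m_1+m_{1+p}=\Delta$. At $\gamma=0$ this reads $m_{1+p}=\Delta$, in agreement with $\kappa=1$.

### B. At threshold

**Theorem 2.** *Let $\Delta\to0$ with $|\gamma-\gamma_c|=O(\Lambda^{-2})$, which includes $\gamma=\gamma_c$. Then*

$$
\Lambda^{-4-o(1)}\le m_p\le\Lambda^{-2+o(1)}. \tag{17}
$$

*More generally, $\Lambda^{-4\max(1,q/p)-o(1)}\le m_q\le\Lambda^{-2\min(1,q/p)+o(1)}$ for every $q>0$.*

*Proof.* The general statement follows from Eq. (17) by Eq. (11) and Jensen's inequality.

For the lower bound, use Eq. (14) with $T=\lceil\Lambda^3\rceil$, $S=4\Lambda$, $b=\Lambda$ and $k=1$. Since $\epsilon T+S\le CT^{1/3}$, the left side is at least a positive constant, by Eq. (3). The first term on the right tends to zero because $\mathbb P(h\ge\Lambda-C_1)\le C\Delta$. The second also tends to zero. Consequently $\Lambda^4(m_p^{1-\delta}+\Delta^p)\ge c$, and $\delta>0$ is arbitrary.

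For the upper bound, let $T=\lceil\Lambda^{3-\delta}\rceil$, so that $|\epsilon|T\le CT^{1/3}$. With $z$ and $V$ as in Eq. (10), define the amount of error removed by saturation,

$$
I_r=\int_0^re^{-\epsilon s}Y_s\,\mu_s(V|z|)\,ds,\qquad 0\le r\le T .
$$

Equation (7) and the second identity in Eq. (6) give $K*(V|z|)\le K|z_0|+K*|F|$. With initial time $-r$, this implies

$$
\Delta+I_r\le e^{-\epsilon r}Y_r\big[\mu_r(|z|)+\beta_r\big],\qquad
\beta_r=\Delta(1+Q_T)\,e^{\epsilon r}/Y_r . \tag{18}
$$

Hence, for almost every $r$,

$$
\frac{d}{dr}\ln(\Delta+I_r)\ge2^{-p}\frac{\mu_r(|z|^{1+p})}{\mu_r(|z|)+\beta_r}
\ge2^{-p-1}\big[\mu_r(|z|^p)-\beta_r^p\big]_+ . \tag{19}
$$

To see the last step, put $\rho^{1+p}=\mu_r(|z|^{1+p})$, so that $\mu_r(|z|)\le\rho$ and $\mu_r(|z|^p)\le\rho^p$. If $\rho\ge\beta_r$, the fraction is at least $\rho^p/2$. Otherwise the right side vanishes.

By Eqs. (3) and (12) with $k$ large, $\mathbb P(\beta_r>\Delta^{1/2})\le C(T^{1/3}/\Lambda)^k\le C\Lambda^{-6}$. By Eq. (5) and the Cauchy-Schwarz inequality, the right side of Eq. (19) then has mean at least $c(\mathbb E|z|^p-C\Lambda^{-3})$. On the other hand, Eq. (18) gives $\mathbb E\ln(1+I_T/\Delta)\le C\Lambda$. Integrating Eq. (19), we find

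$$
T\,(\mathbb E|z|^p-C\Lambda^{-3})\le C\Lambda .
$$

Since $w=z+\Delta\omega$, it follows that $m_p\le C\Lambda^{-2+\delta}$. ∎

At threshold the mean error therefore vanishes with the mismatch, but more slowly than any power of it. In particular, the law $\Delta^{1/4}$ conjectured in Ref. [6] for one dimension is false for Eq. (1).

## VI. Analytical Results: Width of the error surface

**Theorem 3.** *Let $|\gamma-\gamma_c|\le1$ and $\Delta\le1/e$, and put*

$$
\ell=\min\big\{\ln(1/\Delta),\ |\gamma-\gamma_c|^{-1/2}\big\}.
$$

*There are constants $c,C,\ell_0>0$, depending only on $p$ and $a$, such that $W\le C\ell$ always, and $W\ge c\ell$ whenever $\ell\ge\ell_0$.*

### A. Propagation between unit squares

Fix an integer $T\ge4$ and let $\Box_j=[0,1]\times[-jT-1,-jT]$. For $j\ge1$ define

$$
v_j=K*\mathbf 1_{\Box_j},\qquad A_j=\inf_{\Box_{j-1}}v_j,\qquad
M_j=1+\sup_{x\in\mathbb R,\ t\le-(j-1)T}(1+|x|)^2v_j(x,t).
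$$

Thus $A_j$ is the linear gain from one square to the next, and $M_j$ controls the largest amplitude along the way. The sequence $(A_j,M_j)$ is stationary and 1-dependent.

**Lemma 5.** *With $N_j=(\ln A_j+\epsilon T)_-$,*

$$
\|N_j\|_k\le CT^{1/3},\qquad \|\ln M_j\|_k\le C(T^{1/3}+|\epsilon|T).
$$

*Proof.* Take $j=1$. Let $\Gamma$ be the infimum of $G(x,t|x',-2)$ over $(x,t)\in\Box_0$ and $x'\in[0,1]$. The Chapman-Kolmogorov identity and Jensen's inequality give

$$
\ln A_1+\epsilon T\ge-1+\ln\Gamma+\int_0^1\!\iint_{\Box_1}\ln G(x',-2|y,s)\,dy\,ds\,dx' .
$$

The first bound follows from (i) and Eq. (3).

Put $\hat G(x,t)=G(x,t|0,-T-2)$. The same identity gives $v_1\le e^{|\epsilon|(T+1)}\hat G/\inf_{\Box_1}\hat G$ for $-T-1\le t\le0$. Let $t_n=-T-2+n$ for $0\le n\le T$. If $t\in[t_n+1,t_n+2]$, then

$$
(1+|x|)^2\hat G(x,t)\le\int\Theta_n(y)(1+|y|)^2\hat G(y,t_n)\,dy,
$$

where $\Theta_n(y)$ is the supremum of $(1+|x-y|)^2G(x,t|y,t_n)$ over all $x$ and these $t$. By Eq. (2), $\Theta_n(y)$ has bounded mean, and it is independent of $\hat G(\cdot,t_n)$.

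By time reversal, the measures $\hat G(y,t_n)dy$ are jointly distributed as $Y_n\mu_n$. The logarithm of their largest total mass is thus controlled by Lemma 1(b). After division by the mass, each integral above has mean at most $CT^{4/3}$, by Lemma 1(d). The sum of these ratios over $n$ contributes at most $C\ln T$ to $\|\ln M_1\|_k$. ∎

The next lemma controls small values of the error, including those near its zeros.

**Lemma 6.** *For $n\ge1$ let*

$$
\Sigma=\sum_{j=1}^n\frac{(jT)^4M_j}{A_1\cdots A_j}+\frac{(nT)^2}{\Delta\,A_1\cdots A_n}.
$$

*For every real $x$, we have $\|(h+x)_-\|_2\le C+C\|(\ln\Sigma-x)_+\|_4$, with $C$ independent of $n$ and $x$.*

*Proof.* Apply Lemma 3 with $\tau=nT+1$, and let

$$
\Omega=\sup_{\mathbb R\times[-\tau,0]}\varphi\,(1+|w_0|+|w_1|)^{p-1}\ge1 .
$$

Summing over unit squares and using Lemma 3(a) and Eq. (8), we find $\mathbb E\Omega^2\le C$. For any pair $\sigma'<\sigma$ we have $\varphi^2V\le C\Omega\varphi U$. Hence

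$$
\iint_{t\le-(j-1)T}\Psi Vv_j\le C(jT)^4M_j\,\Omega\,\mathcal D\qquad(1\le j\le n). \tag{20}
$$

Set $\psi_0=1$ and $\psi_j=\iint_{\Box_j}\Psi$ for $j\ge1$. By Eq. (6), $v_j=K^V*(\mathbf 1_{\Box_j}+Vv_j)$. For $j=1$, evaluate this identity at the origin. For $j\ge2$, multiply it by $\Psi$, integrate over all space and over the time interval of $\Box_{j-1}$, and use the Chapman-Kolmogorov identity for $K^V$. In both cases,

$$
A_j\psi_{j-1}\le\psi_j+C(jT)^4M_j\,\Omega\,\mathcal D .
$$

Also $\psi_n\le C(nT)^2\mathcal D/\Delta$. Iterating gives $1\le C\Omega\Sigma\mathcal D$.

Neither $\Omega$ nor $\Sigma$ depends on the pair of replicas. By Eq. (13), $w_\sigma(0,0)$ therefore increases with $\sigma$ at a rate at least $c/(\Omega\Sigma)$. The set of $\sigma$ for which $|w_\sigma(0,0)|\le e^{-u}/(\Omega\Sigma)$ thus has length at most $Ce^{-u}$. It follows that

$$
\int_0^1\big(\ln|w_\sigma(0,0)|+x\big)_-^4\,d\sigma\le C\big[1+\ln\Omega+(\ln\Sigma-x)_+\big]^4 .
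$$

Take expectations and apply the second inequality of Lemma 3(a) to $\Phi(w)=(h+x)_-^2$. ∎

### B. Upper bound on the width

*Any coupling.* Take $n=1$, $T=4$ and $x=\Lambda$ in Lemma 6. Together with Lemma 5 and Eq. (8), this gives

$$
\|(h+\Lambda)_-\|_2\le C,\qquad \|h_+\|_2\le C. \tag{21}
$$

These inequalities place the two walls at $-\Lambda$ and $0$, and they imply $W\le\Lambda/2+C$. It remains to show that $W\le C|\epsilon|^{-1/2}$.

*Above threshold.* For $\epsilon>0$, the bound $|w(0,0)|\le\Delta Q_\infty$ gives

$$
h+\Lambda\le\sup_{n\ge0}\big(\ln Y_n-\epsilon n/2\big)+\ln\sum_{n\ge0}e^{-\epsilon n/2}R_n .
$$

The sum has mean at most $C/\epsilon$, so the positive part of its logarithm has $L^2$ norm at most $C+\ln(1/\epsilon)$.

For the supremum, put $T_j=2^j\lceil\epsilon^{-3/2}\rceil$ and $L_j=\max_{n\le T_j}\ln Y_n$. By Lemma 1(b), its second moment is at most

$$
\mathbb EL_0^2+\sum_{j\ge1}\mathbb E(L_j-\epsilon T_j/4)_+^2
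\le CT_0^{2/3}+C\sum_{j\ge1}\frac{\mathbb EL_j^6}{(\epsilon T_j)^4}\le\frac C\epsilon .
$$

With Eq. (21), this yields $W\le\|h+\Lambda\|_2\le C\epsilon^{-1/2}$.

*Below threshold.* For $\epsilon<0$ take $T=\lceil C_2|\epsilon|^{-3/2}\rceil$. By Lemma 5, the constant $C_2\ge4$ can be chosen so that $|\epsilon|T\ge\mathbb EN_1+2T^{1/3}$. Put $S_j=\sum_{i\le j}(N_i-\mathbb EN_i)$. Then

$$
\frac{M_j}{A_1\cdots A_j}\le e^{\Xi-jT^{1/3}},\qquad
\Xi=\sup_{j\ge1}\big(\ln M_j+S_j-jT^{1/3}\big)_+ .
$$

Since $M_n\ge1$, we have $\Sigma\le Ce^\Xi$ once $n$ is so large that $(nT)^2e^{-nT^{1/3}}\le\Delta$.

The even and odd terms of $S_j$ each form a sum of independent centered variables. Hence $\|\ln M_j+S_j\|_{12}\le Cj^{1/2}T^{1/3}$, and

$$
\mathbb E\,\Xi^4\le\sum_{j\ge1}\frac{\mathbb E|\ln M_j+S_j|^{12}}{(jT^{1/3})^8}\le CT^{4/3}.
$$

Lemma 6 with $x=0$ and Eq. (21) now give $W\le\|h\|_2\le CT^{1/3}\le C|\epsilon|^{-1/2}$.

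### C. Lower bound on the width

We show that a narrow surface would have to lie far below the upper wall, where it is free to roughen. Write $\bar h=\mathbb Eh$. Both steps use $T=\lceil(\theta\ell)^3\rceil$, each with its own small constant $\theta$. For large $\ell$ we have $T^{1/3}\le2\theta\ell$ and $|\epsilon|T\le2\theta^2T^{1/3}$.

*Step 1.* By Lemma 1(c), $\ln Y_T\le-c_0T^{1/3}$ with probability at least $c_0$. By Markov's inequality and Eq. (12),

$$
\mathbb P(R'_T>T)\le C/T,\qquad \mathbb P(Q_T>\Delta^{-1/2})\le C\theta .
$$

Fix $\theta$ small and take $\ell$ large. By Eq. (9), with probability at least $c_0/2$,

$$
|w(0,0)|\le Te^{-c_0T^{1/3}/2}+\Delta^{1/2}\le e^{-2c_1\ell}
$$

for a constant $c_1>0$. Chebyshev's inequality gives $\bar h\le-2c_1\ell+CW$. Thus either $W\ge c\ell$, as desired, or $\bar h\le-c_1\ell$.

*Step 2.* Assume the latter, and put $\chi=e^{\bar h-2W}\le e^{-c_1\ell}$. Let

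$$
B=\big\{(y,t)\in\Box_1:\ |w(y,t)|\ge\chi,\ \ \ln G(0,0|y,t)\ge T^{1/3}\big\}.
$$

For a fixed point the two conditions are independent. The first has probability at least $3/4$, and the probability of the second is bounded below by Eq. (3). The mean area of $B$ is therefore at least $2c_2$, with $c_2>0$ independent of $\theta$. Hence $|B|\ge c_2$ with probability at least $c_2$.

Use Lemma 3 with $\tau=T+1$ and $(\sigma',\sigma)=(0,1)$. On $B$ we have $U\ge\chi$. Equations (6) and (20) give

$$
\iint_BK(0,0|y,t)\,dy\,dt\le\iint_B\Psi+\iint\Psi Vv_1
\le CT^4\big(\chi^{-1}+M_1\Omega\big)\mathcal D .
$$

By Lemma 5, $\mathbb P(M_1\Omega>e^{c_1\ell})\le C\theta/c_1$. Choose $\theta$ so that this is at most $c_2/2$ and $|\epsilon|T\le T^{1/3}/2$. With probability at least $c_2/2$, we then have

$$
\mathcal D\ge cT^{-4}\chi\,e^{T^{1/3}/2}.
$$

By Eq. (13), on this event one of $|w_0(0,0)|$ and $|w_1(0,0)|$ exceeds $\chi e^{T^{1/3}/4}$, provided $\ell$ is large. Lemma 3(a) gives

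$$
\mathbb P\big(h\ge\bar h-2W+T^{1/3}/4\big)\ge c .
$$

By Chebyshev's inequality, $T^{1/3}/4-2W\le CW$. Thus $W\ge c\ell$, and Theorem 3 is proved. ∎

## VII. Discussion and Conclusions

Theorem 1 gives the range of the linear law proposed in Ref. [3], and the law that replaces it closer to threshold. Each moment has its own crossover coupling $\gamma_q=(q^2-1)/24$. In a form independent of units,

$$
\kappa=\sqrt{\frac{\gamma-\gamma_c}{\gamma_1-\gamma_c}},\qquad \gamma_q-\gamma_c=q^2(\gamma_1-\gamma_c).
$$

The root-mean-square error therefore becomes linear in the mismatch four times as far from threshold as the mean absolute error. At any finite coupling, sufficiently high moments remain anomalous. The square-root onset of $\kappa$ is a spatial effect, since the onset is linear for a single degree of freedom [9].

Theorem 3 proves, for Eq. (1) with small mismatch, the nonmonotonic behavior of the width observed in Ref. [3]. The peak of $W^2$ has height of order $\ln^2\Delta$ and lies within $O(1/\ln^2\Delta)$ of $\gamma_c$. On both flanks, $W^2$ is of order $|\gamma-\gamma_c|^{-1}$ regardless of the mismatch. Neither a white-noise mismatch nor the zeros of the error change these orders.

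Theorem 2 excludes a power law at threshold, but it does not identify the power of the logarithm. A heuristic argument, which is not part of our proofs, suggests its value. Without mismatch the critical error decays as $t^{-\theta_*}$, with $\theta_*\approx1.1$ according to Ref. [5]. The lower wall is felt after a time of order $\Lambda^3$, which suggests $m_1\sim\Lambda^{-3\theta_*}$, within our bounds. The local slope on a log-log plot would then be $3\theta_*/\Lambda$. This is close to $1/4$ at $\Delta\approx10^{-6}$, which may explain the conjecture of Ref. [6].

Our theorems concern the stochastic field equation, and their scaling laws describe small mismatch. That deterministic chaotic systems follow this equation at large scales remains a hypothesis supported by simulations [2,3,6]. For such systems we expect the formula for $\kappa$ to apply only near threshold, with a system-dependent prefactor. The exact logarithmic exponent and the extension to higher dimensions are left open.
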